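# Constraint-enforced quantum slush in Rydberg atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a single cluster of facilitated Rydberg excitations on the square lattice forms a "quantum slush", in which fluctuating and frozen atoms coexist. We prove a quantitative form of this coexistence in the thermodynamic limit, at zero and low temperature, for every detuning $\mu\ge-0.99J$. This range extends past the reported threshold. The atoms that stay excited for an imaginary time $\tau$ form one connected tree. Their density and the autocorrelation function are both at least of order $(\tau\ln\tau)^{-1/2}$, and at nonzero excitation density these bounds survive arbitrary diagonal interactions. It follows that the state is gapless, that an infinitesimal local field freezes an atom completely, and that arbitrarily weak disorder pins a finite fraction of the atoms. We also show that the surface tension vanishes at the onset of the phase.

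*Introduction –* Kinetic constraints can make a system without disorder relax as slowly as a glass [1]. Rydberg arrays realize one such constraint through antiblockade [2], under which an atom flips only when exactly one neighbor is excited. Its slow dynamics in one dimension was studied in Ref. [3]. In two dimensions, Zhang and Cai [4] performed quantum Monte Carlo (QMC) simulations of the sector grown from one excited atom. Above a detuning $\mu_c\approx-0.983J$ they found a mixture of fast and frozen sites, with density correlations decaying roughly as the inverse distance. They named this state after the classical spin slush [5]. Wen *et al.* [6] recently found similar heterogeneity in simulations of a dephased array, and the densest loop-free configurations have been analyzed as a static problem [7].

To our knowledge, the evidence for the two-dimensional slush is entirely numerical. A simulation at fixed size and temperature cannot distinguish glassy behavior from a long but finite relaxation time. Nor does it show whether the behavior survives other interactions.

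Here we prove that the constraint forces a glassy component at every nonzero density, and that in the model of Ref. [4] it coexists with a liquid component. We then derive consequences for the spectrum, the response and the transition. Our algebraic bound in space concerns the frozen atoms. We do not determine the asymptotics of the equal-time density correlation.

*Model –* Consider an $L\times L$ periodic square lattice with $V=L^2$ sites. Let $n_i$ be the Rydberg occupation and $N=\sum_i n_i$. Let $\Xi_i$ project onto configurations in which exactly one neighbor of $i$ is excited. The Hamiltonian of Ref. [4] is $H=-K+U$, with

$$K=\sum_iK_i,\qquad K_i=J\,\Xi_i\sigma_i^x,\qquad U=-\mu N. \tag{1}$$

An allowed flip adds or removes a leaf of the cluster. The sector grown from one seed therefore consists of nonempty sets $T$ of sites whose nearest-neighbor bonds form a tree. Every such tree occurs, because it can be pruned to one site and that site can be moved. We work in this sector throughout. By the Perron–Frobenius theorem its ground state $\psi$, of energy $E_0$, is unique and positive.

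A tree of $N$ sites touches $3N+1$ of the $2V$ lattice bonds. Hence the density $\rho=\langle N\rangle/V$ is below $2/3$ [7].

We also treat a *general model*, in which $U$ is any real diagonal operator and the allowed flips have any symmetric amplitudes in $(0,J]$. It includes van der Waals tails and inhomogeneous detunings. In all cases $\|K_i\|\le J$.

*Method –* Expanding $Z=\mathrm{Tr}\,e^{-\beta H}$ in powers of $K$ gives a probability measure on world lines $T_s$, $0\le s\le\beta$. The ground state is the limit $\beta\to\infty$ at fixed $L$. The *frozen set* $F_\tau$ consists of the sites that are excited throughout $[0,\tau]$. We study its density and the averaged autocorrelation of Ref. [4],

$$P(\tau)=\frac{\langle|F_\tau|\rangle}{V},\qquad r(\tau)=\frac1V\sum_i\big\langle(n_i(0)-\rho)(n_i(\tau)-\rho)\big\rangle . \tag{2}$$

We write $t=J\tau$. Call a site *$\ell$-deep* if it is the midpoint of a path of $2\ell$ bonds in $T$. Let $B_\ell$ be the set of such sites, $b_i$ its indicator, and $p=\langle|B_\ell|\rangle/V$. Two estimates hold in the general model.

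The first says that deep sites are abundant, as is familiar for stationary random forests [8]:

$$p\ge\frac{\rho}{4\ell}\qquad\text{if }24\ell^2\le\rho V. \tag{3}$$

To prove it, note that $B_\ell$ is what remains after $\ell$ rounds of deleting all sites of degree at most one. If $B_\ell$ is nonempty, it is therefore connected and $T$ lies within distance $\ell$ of it. If it is empty, $T$ lies within distance $\ell$ of one site.

A lattice ball of radius $\ell$ has at most $2\ell^2+2\ell+1$ sites. Moving its center by one step adds at most $2\ell+1$ new ones. Thus $|T|\le(2\ell+1)(|B_\ell|+\ell+1)$. Averaging gives $p\ge\rho/(3\ell)-2\ell/V$, which implies (3).

The second estimate says that depth is lost no faster than diffusively. For every site $i$ and every $\tau\le\beta$,

$$\Pr\big[i\in B_\ell(T_0),\ i\notin F_\tau\big]\le\epsilon\equiv t\,e^{-\ell^2/(240t)}\qquad\text{if }\ell\le36t. \tag{4}$$

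We prove it by the exponential conjugation used for Gaussian heat-kernel bounds [9]. This requires a version of the depth whose variation, summed over *all* allowed flips, is bounded independently of $L$. Let $m_k(T)$ count the unoriented paths of $2k$ bonds in $T$ with midpoint $i$, and set

$$W(T)=1+\sum_{k\ge1}e^km_k(T),\qquad g=\ln W .$$

Then $g\ge\ell$ when $i$ is $\ell$-deep, and $g=0$ whenever $i$ is allowed to flip.

A path created by adding a leaf $j$ must end at $j$. Deleting both of its ends leaves a path in $T$ with the same midpoint, and each such path has at most nine extensions. Each extension is created by at most one $j$. Conversely, a path can be destroyed only by removing one of its two ends. Therefore

$$\sum_j\big[W(T+j)-W(T)\big]\le9e\,W(T),\qquad\sum_j\big[W(T)-W(T-j)\big]\le2W(T),$$

where the sums run over allowed flips.

The first inequality shows that one flip changes $W$ by a factor less than $26$. For removals we use $-\ln(1-v)\le\frac{26}{25}v\ln26$, valid for $0\le v\le25/26$. The changes $\delta g$ under the flips allowed in any $T$ then obey

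$$|\delta g|<\tfrac{10}3,\qquad\sum|\delta g|\le9e+\tfrac{52}{25}\ln26<32. \tag{5}$$

Let $H_a=e^{ag}He^{-ag}$ with $0<a\le3/10$. Its Hermitian part is $H-D$, where $D_{TT'}=K_{TT'}[\cosh(a\,\delta g)-1]$. Since $\cosh z-1\le0.55z^2$ for $|z|\le1$, Eq. (5) bounds every row sum of the nonnegative symmetric matrix $D$ by $60a^2J$. Hence $\|D\|\le60a^2J$.

For every matrix $A$ and every Schatten norm, $\|e^A\|_q\le\|e^{(A+A^\dagger)/2}\|_q$ (Theorem IX.3.1 of Ref. [10]). It follows that

$$\|e^{-sH_a}\|_{\beta/s}\le e^{60a^2Js}Z^{s/\beta}. \tag{6}$$

The probability in (4) is at most the expectation of $b_i(T_0)$ times the number of flips of $i$ in $[0,\tau]$. This expectation equals

$$\frac1Z\int_0^\tau ds\ \mathrm{Tr}\big[b_i\,e^{-sH}K_i\,e^{-(\beta-s)H}\big].$$

All factors have nonnegative entries. Moreover $b_i\le e^{a(g-\ell)}$ and $K_i=e^{-ag}K_i$. The trace is therefore at most

$$e^{-a\ell}\,\mathrm{Tr}\big[e^{-sH_a}K_i\,e^{-(\beta-s)H}\big]\le JZ\,e^{-a\ell+60a^2Js},$$

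by Hölder's inequality and (6). Choosing $a=\ell/(120t)$ proves (4).

*Spatial correlation function: a connected backbone with algebraic correlations –* On every world line, the frozen set is connected. Indeed, take two of its sites and the path that joins them in $T_0$. An interior site of this path has at least two excited neighbors, so it cannot be the first site of the path to flip. The whole path thus belongs to $F_\tau$.

Fix $1\le R<L/2$. Fewer than $2R^2$ sites lie at lattice distance less than $R$ from a given site. If $|F_\tau|\ge2R^2$, connectedness therefore gives each frozen site a frozen partner at distance exactly $R$. Consequently

$$\frac1V\sum_i\sum_{|j-i|=R}\Pr[i,j\in F_\tau]\ge P(\tau)-\frac{2R^2}{V}.$$

Let $C_F(R,\tau)$ be the average of $\Pr[i,j\in F_\tau]-P^2$ over $i$ and over the $4R$ sites $j$ at distance $R$. In any subsequential thermodynamic limit,

$$C_F(R,\tau)\ge P(\tau)\Big[\frac1{4R}-P(\tau)\Big],\qquad C_F(0,\tau)=P(1-P). \tag{7}$$

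The next section shows that $P(\tau)>0$ when $\rho>0$. At zero temperature there are then two possibilities. Either $P(\infty)>0$, and a finite fraction of the atoms is frozen forever, or

$$\liminf_{\tau\to\infty}\frac{C_F(R,\tau)}{C_F(0,\tau)}\ge\frac1{4R}\qquad\text{for every }R\ge1 .$$

In the second case the correlations of the glassy component decay no faster than $1/R$.

*Temporal correlation function: coexistence of glass and liquid –* Our main result is the following.

**Theorem.** In the general model, suppose that $4/\rho\le t\le\beta J$ and $5\times10^4\,t\ln t\le\rho V$. Then

$$P(\tau)\ge\frac{\rho}{200\sqrt{t\ln t}},\qquad r(\tau)\ge\frac{\rho}{6000\sqrt{t\ln t}}. \tag{8}$$

In model (1), let $\kappa=\langle K\rangle/(JV)$. The expected fraction of sites that flip within a time $1/(2J)$ is at least $\kappa^2/4$. For every $\mu\ge-0.99J$, both $\kappa$ and $\rho$ are bounded below by positive constants for all sufficiently large $L$ and $\beta$, including $\beta=\infty$.

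**Proof.** Since $\rho<2/3$, we have $t>6$. Choose $\ell=\lceil40\sqrt{t\ln t}\,\rceil$, so that $\ell\le41\sqrt{t\ln t}\le25t$. Both (3) and (4) apply, and they give

$$p\ge\frac{\rho}{164\sqrt{t\ln t}}\ge\frac1{25t^2},\qquad\epsilon\le t^{-5}\le\frac p6. \tag{9}$$

The first bound in (8) follows from $P\ge p-\epsilon$.

For families of real diagonal operators, define $(A,A')=V^{-1}\sum_i\langle A_i(0)A_i'(\tau)\rangle$. This form is symmetric. It is positive semidefinite because $\mathrm{Tr}[A_ie^{-\tau H}A_ie^{-(\beta-\tau)H}]\ge0$. We have $(b,b)\le p$, and by (4),

$$(b,n-\rho)\ge p-\epsilon-\rho p\ge p/6 .$$

The Cauchy–Schwarz inequality gives $r(\tau)=(n-\rho,n-\rho)\ge p/36$. This is the second bound in (8).

For the liquid component, differentiate $r$ at $\tau=0$:

$$r'(0)=-\tfrac12\big\langle[n_i,[H,n_i]]\big\rangle=-\tfrac12J\kappa,\qquad r''(0)=\big\langle[H,n_i]^\dagger[H,n_i]\big\rangle\le J^2 .$$

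By the spectral representation, $r''$ is convex and symmetric about $\beta/2$, so $r''\le J^2$ throughout. At $\tau=\kappa/(2J)\le1/(2J)$ we obtain

$$\Pr[n_i(0)\ne n_i(\tau)]=2[r(0)-r(\tau)]\ge\kappa^2/4 .$$

The lower bounds on $\kappa$ and $\rho$ are Eq. (16) below, which is derived independently. ∎

For independently driven atoms, $P$ and $r$ decay exponentially at zero temperature. Equation (8) excludes any such finite relaxation time. It also shows that the local susceptibility $\int_0^\beta r\,d\tau$ diverges on cooling, at least as $\sqrt{\beta/\ln\beta}$.

The slowness is visible in real time as well. At zero temperature $r(\tau)=\int e^{-\omega\tau}dS(\omega)$, with a positive measure on $\omega\ge0$. The symmetrized real-time autocorrelation is $\tilde r(s)=\int\cos(\omega s)\,dS(\omega)$. Since $1+z^2\le e^z$ for $z\ge0$,

$$\frac1\tau\int_0^\infty e^{-s/\tau}\,\tilde r(s)\,ds=\int\frac{dS(\omega)}{1+\omega^2\tau^2}\ge r(\tau).$$

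*Response to weak fields: complete freezing –* Consider model (1) with $\mu\ge-0.99J$ and $\beta=\infty$. Let $\Delta$ be its gap. Let $H_i$ be the compression of $H$ to configurations with $n_i=1$, and let $E_0+\Delta_i$ be its lowest eigenvalue. Translation invariance gives

$$r(\tau)\le e^{-\tau\Delta},\qquad P(\tau)=\langle\psi|n_ie^{-\tau(H_i-E_0)}n_i|\psi\rangle\le e^{-\tau\Delta_i}.$$

For large $L$ we may take $t=10^{-5}\rho L^2/\ln L$ in (8). Both lower bounds are then of order $1/L$, so

$$\Delta,\ \Delta_i=O\big(JL^{-2}\ln^2L\big). \tag{10}$$

The whole range $\mu\ge-0.99J$ is therefore gapless.

Now add a pinning field [11] $-hn_i$, with $h>0$, on one site. The new ground energy is at most $E_0+\Delta_i-h$ and at least $E_0-h\langle n_i\rangle_h$. Hence $1-\langle n_i\rangle_h\le\Delta_i/h$, and

$$\lim_{h\downarrow0}\ \lim_{L\to\infty}\langle n_i\rangle_h=1. \tag{11}$$

At $h=0$, by contrast, $\langle n_i\rangle<2/3$. The flip rate of the pinned atom is $\langle K_i\rangle_h\le2J\sqrt{1-\langle n_i\rangle_h}$, which also vanishes. An infinitesimal field thus selects an infinite-volume state of the clean model in which that atom never flips.

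Weak disorder has a similar effect on a finite fraction of the atoms. Add $-\sum_ih_in_i$, with the $h_i$ independent and uniform on $[-w,w]$. Let $\nu_i=\langle n_i\rangle$, and let $f_\eta$ be the disorder-averaged fraction of sites with $\nu_i\ge1-\eta$. There is a constant $c(\mu)>0$ such that, for all sufficiently small $w>0$ and all $0<\eta<1$,

$$\liminf_{L\to\infty}f_\eta\ge\frac{c\,\delta}{\ln(1/\delta)},\qquad\delta=\frac{w\eta^2}{J}. \tag{12}$$

To prove this, let $c_i(\tau)$ be the connected autocorrelation of $n_i$. It is nonnegative and decreasing, and $\partial\nu_i/\partial h_i=2\int_0^\infty c_i\,d\tau$. As in convexity arguments for random fields [12], we integrate over $h_i$ and use $0\le\nu_i\le1$. The disorder average then obeys $\overline{c_i(\tau)}\le1/(4w\tau)$.

Put $p_i=\langle b_i\rangle$. The Cauchy–Schwarz step of the Theorem, applied to a single site, gives $p_i(1-\nu_i)-\epsilon\le\sqrt{p_ic_i}$. If $\nu_i<1-\eta$, it follows that $p_i\le c_i/\eta^2+2\epsilon/\eta$. On the other sites we use $p_i\le1$.

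For small $w$, Eq. (16) gives $\rho\ge\rho_0>0$ in every realization. Summing over sites and using (9), we find

$$f_\eta\ge\frac{\rho_0}{164\sqrt{t\ln t}}-\frac1{4\delta t}-\frac2{\eta t^5}.$$

Taking $t=C\delta^{-2}\ln(1/\delta)$ with a large constant $C(\rho_0)$ proves (12).

*Quantum phase transition: location and absence of surface tension –* In model (1), define $\mu_c$ as the infimum of the detunings for which $\liminf_LE_0/V<0$. A tree allows at most $5N$ flips, so $K\le5JN$ as a quadratic form and $\mu_c\ge-5J$. We first show that

$$\frac{E_0}{V}\le-\frac23\max(\mu,0)-\gamma+o(1),\qquad\gamma=\gamma(\mu)>0,\quad\mu\ge-0.99J. \tag{13}$$

Both trial states below consist of excited horizontal lines, each interrupted once and all joined by one vertical spine. The spine and the edges change the energy by $O(L)$.

For $-0.99J\le\mu\le0$, place a line on every eighth row. Independently on each side of each line, lay down a sequence of blocks of three kinds:

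- With probability $u_0=0.8$, the block is one empty column.
- With probability $u_1=0.17$, it is an excited site at height one, followed by an empty column.
- With probability $u_2=0.03$, it is a twig followed by an empty column. The twig occupies heights one and two. Each of the three other neighbors of its upper site is added independently with probability $v=0.04$, and each side neighbor uses one extra column.

The blocks are independent, conditioned to fill the line exactly. Every resulting configuration is a tree, and we take its amplitude to be the square root of its probability. By the renewal theorem, the conditioning does not affect block frequencies as $L\to\infty$. The mean length and mean occupation of a block are

$$\lambda=u_0+2u_1+(2+2v)u_2=1.2024,\qquad m=u_1+(2+3v)u_2=0.2336 .$$

The kinetic term $\langle K\rangle/J$ is twice the expected sum of the amplitude ratios for removing a leaf. Its value per block is

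$$k=2\Big[u_0\sqrt{u_1}+\sqrt{u_1u_2(1-v)^3}+u_2\sqrt{v(1-v)}\,\big(1+2\sqrt{u_0}\big)\Big]. \tag{14}$$

The three terms describe removal of a leaf at height one, of the top of a bare twig, and of an optional site. They exceed $0.32984$, $0.06717$ and $0.01639$ respectively, so $k>0.8268$. The limiting energy per site is

$$\frac{|\mu|(\lambda/2+m)-Jk}{4\lambda}<\frac{0.826452-0.8268}{4.8096}\,J<-7\times10^{-5}J. \tag{15}$$

This proves (13) for $\mu\le0$. It also gives $\mu_c\le-0.99J$, so the finite-size estimate $-0.983J$ lies above the true threshold.

For $\mu>0$, place lines on the rows $y\equiv0\pmod3$. Allow leaves at even $x$ in the rows $y\equiv1$ and at odd $x$ in the rows $y\equiv2$. These leaves are independent two-level systems of density $1/3$. Putting each in its ground state gives (13) with $\gamma=\frac13\big(\sqrt{J^2+\mu^2/4}-\mu/2\big)$.

The entropy is at most $V\ln2$, so $\langle H\rangle\le E_0+V\ln2/\beta$. Fields bounded by $w$ shift any energy by at most $wV$. Also $\kappa\le2\sqrt\rho$, by the Cauchy–Schwarz inequality. Combining these facts with (13) and $\rho<2/3$ gives

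$$J\kappa\ge\gamma-2w-\frac{\ln2}{\beta}-o(1),\qquad\rho\ge\frac{\kappa^2}{4}. \tag{16}$$

This supplies the bounds used in the Theorem and in (12).

Reference [4] found signs of a first-order transition. At an ordinary first-order point in two dimensions, a droplet of $N\ll V$ excitations costs a surface energy $\sigma\sqrt N$ with $\sigma>0$. Here it does not. At $\mu=\mu_c$, for every $M\ge1$, there are arbitrarily large lattices carrying a normalized one-cluster state $\phi$ with

$$\langle N\rangle_\phi\ge M,\qquad\langle N^2\rangle_\phi\le525M^2,\qquad\langle H\rangle_\phi\le6J. \tag{17}$$

Hölder's inequality gives $\langle\sqrt N\rangle_\phi\ge\sqrt{M/525}$, so (17) rules out $\sigma>0$.

To construct $\phi$, set $\theta=1/(5M)$ and take the ground state $\psi$ at $\mu=\mu_c+\theta J$. By the definition of $\mu_c$ and the bound $K\le5JN$, there are arbitrarily large $L$ with $E_0<0$ and $\bar N\equiv\langle N\rangle_\psi\ge1/\theta$.

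Draw $T$ with probability $\psi(T)^2$, and mark each lattice site independently with probability $\theta$. Consider the smallest subtree containing the marked sites of $T$. Cut every bond of this subtree that touches a mark or one of its own branch points. If $T$ contains $z$ marks, it falls into between $z$ and $4z+1$ pieces. Each piece is a tree with at most one mark and at most four cut bonds.

Let $\pi(S)$ be the probability that $S$ is one of the pieces. Put $Q=\sum_S\pi(S)$ and $\phi=\sqrt{\pi/Q}$. Then $\theta\bar N\le Q\le5\theta\bar N$, and $\langle N\rangle_\phi=\bar N/Q\ge M$.

Adding an unmarked leaf $j$ to $T$ changes no cut. It only turns one piece $S$ into $S+j$. By the Cauchy–Schwarz inequality, as in Ref. [13],

$$\sqrt{\pi(S)\pi(S+j)}\ge\sum\Pr(\text{marks})\,\psi(T)\psi(T+j),$$

where the sum runs over the trees and markings that give this $S$ and $j$. Hence $Q\langle K\rangle_\phi\ge(1-\theta)\langle K\rangle_\psi$. At $\mu_c$ we obtain

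$$Q\langle H\rangle_\phi\le E_0+\theta J\bar N+5\theta J\bar N\le6JQ .$$

For the second moment, list the sites of $T$ in a depth-first order that does not depend on the marks. Each bond separates an interval of this list from its complement. A piece therefore consists of at most six unmarked intervals $I$ and at most one marked site, so $|S|^2\le7\big(1+\sum_I|I|^2\big)$.

The expected number of ordered pairs of sites that span an unmarked interval is at most $2|T|/\theta$. Thus $Q\langle N^2\rangle_\phi\le21\bar N/\theta$, which gives $\langle N^2\rangle_\phi\le21/\theta^2=525M^2$. This completes the proof of (17).

*Discussion –* The constants in (8) are crude, and the bound is not numerically useful at simulated sizes. The exponent of $P$, however, is optimal in the general model.

To see this, use very large detunings of both signs to fix a connected skeleton of spines spaced by $d+2$ columns. Allow growth only along teeth of length $d$ on alternate rows. Give the first site of each tooth detuning $-J$, the last $+J$, and the others zero. At $\beta=\infty$ the occupied length of a tooth is then a simple random walk of rate $J$ on $\{0,\dots,d\}$. It avoids zero for a time $\tau$ with probability at most $e^{-t/d^2}$. For $d=\lfloor\sqrt{t/\ln t}\rfloor$ we get $\rho\to1/4$ and $P=O(\sqrt{\ln t/t})$, within a factor $\ln t$ of (8).

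The Theorem also covers the hard-constraint rate equation of Ref. [6]. Its rates are symmetric and bounded, so its generator is $-H$ for a general model in which $U$ is the escape rate. The stationary law in the one-seed sector is uniform on trees. The period-three comb above supplies $2^{V/3-O(L)}$ trees, and this extensive entropy bounds $\rho$ away from zero. Equations (7) and (8) therefore hold for the stationary kinetic slush, with $\tau$ now the physical time.

Our bounds also constrain the excitations, whose nature was left open in Ref. [4]. Suppose that the structure factor $S(\mathbf k)=V^{-1}\langle|\sum_ie^{\mathrm i\mathbf k\cdot\mathbf r_i}(n_i-\rho)|^2\rangle$ stays below a constant $S_{\max}$. Let $\varphi(\omega)$ be the fraction of momenta that carry an excitation of energy below $\omega$. The spectral representation gives $r(\tau)\le S_{\max}\varphi(\omega)+e^{-\omega\tau}$. Taking $\tau=\omega^{-1}\ln(J/\omega)$ yields, for small $\omega$,

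$$\varphi(\omega)\ge\frac{c\sqrt{\omega/J}}{S_{\max}\ln(J/\omega)} .$$

Finitely many linear or quadratic soft modes would give only $\varphi=O(\omega)$. They cannot describe a slush with a bounded structure factor.

*Conclusion and outlook –* We have proved that the single-cluster state combines a finite liquid fraction with a connected glassy backbone for all $\mu\ge-0.99J$. The state is gapless, has a divergent local susceptibility, and is pinned by arbitrarily weak fields. No diagonal interaction can remove the glassy component while the density remains positive.

Several observations of Ref. [4] remain unproved. We have not established the inverse-distance decay of the equal-time density correlation, or the absence of crystalline order. We have not decided whether $P(\infty)>0$ in the clean model, or whether relaxation times grow exponentially with $L$. Equation (17) excludes a positive surface tension, but it does not exclude a jump of the density at $\mu_c$.

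**References**

[1] R. G. Palmer, D. L. Stein, E. Abrahams, and P. W. Anderson, Phys. Rev. Lett. **53**, 958 (1984).

[2] C. Ates, T. Pohl, T. Pattard, and J. M. Rost, Phys. Rev. Lett. **98**, 023002 (2007).

[3] L. Causer, I. Lesanovsky, M. C. Bañuls, and J. P. Garrahan, Phys. Rev. E **102**, 052132 (2020); L. Zadnik and J. P. Garrahan, Phys. Rev. B **108**, L100304 (2023).

[4] T. Zhang and Z. Cai, *Quantum slush state in Rydberg atom arrays*, arXiv:2312.04115.

[5] J. G. Rau and M. J. P. Gingras, Nat. Commun. **7**, 12234 (2016).

[6] H. Wen, Y.-X. Xiang, Q.-L. Lei, T. Pohl, Z. Bai, and Y.-Q. Ma, *Kinetic slush in dissipative Rydberg arrays*, arXiv:2610.36661.

[7] Y. Chen and H.-J. Zhou, *Maximum-density tree-packing configurations in hypercubic lattices*, arXiv:2612.33817; D. A. Pike and Y. Zou, SIAM J. Discrete Math. **19**, 651 (2005).

[8] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

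[9] E. B. Davies, Am. J. Math. **109**, 319 (1987); see also T. K. Carne, Bull. Sci. Math. **109**, 399 (1985), and N. Th. Varopoulos, Bull. Sci. Math. **109**, 225 (1985).

[10] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[11] F. F. Assaad and I. F. Herbut, Phys. Rev. X **3**, 031010 (2013).

[12] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[13] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
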